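\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hb}{\bar h}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Repulsion and location of vortices for a $p$-Ginzburg-Landau type energy, $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, for every $p>2$, that the $p$-Ginzburg-Landau energy of a map of degree $d$ on $\R^2$ is at least $|d|$ times the energy of the radially symmetric vortex of degree one. This bound is sharp, and it is not attained when $|d|\geq2$. We deduce the analogue for $p>2$ of the theorem of Bethuel, Brezis and H\'elein: in a simply connected domain with boundary data of degree $d\geq1$, minimizers have exactly $d$ vortices, which converge to distinct interior points minimizing a renormalized energy.
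\end{abstract}

\section{Introduction}

Let $p>2$ and, for $u\in W^{1,p}_{loc}(\R^2,\C)$, set
\begin{equation}
E_p(u)=\int_{\R^2}|\nabla u|^p+W(|u|)\,,\qquad W(\rho)=\frac12(1-\rho^2)^2\,.
\end{equation}
If $E_p(u)<\infty$ then $|u|\to1$ at infinity, so that $u$ has a degree $d$ on large circles. Minimization at fixed degree was taken up by Almog, Berlyand, Golovaty and Shafrir. They showed in \cite{ABGS1} that the infimum is attained for $d=1$, and that no map of nonzero degree has lower energy. In \cite{ABGS2} they studied the minimizer $u_p=f_p(r)e^{i\theta}$ among radially symmetric maps, proved its stability for $p\leq4$, and asked whether it is a global minimizer. The limit $p\to\infty$ is treated in \cite{ABGS3}. For $|d|\geq2$, to our knowledge, both the value of the infimum and the existence of a minimizer have remained open.

The problem on $\R^2$ describes the vortex cores of the minimizers of
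\begin{equation}\label{eq:eps}
E_{p,\e}(u)=\int_\Omega|\nabla u|^p+\e^{-p}W(|u|)
\end{equation}
with boundary data $g:\partial\Omega\to S^1$ of degree $d$. For $p=2$, Bethuel, Brezis and H\'elein \cite{BBH} proved that, as $\e\to0$, minimizers have $|d|$ vortices whose limiting positions minimize a renormalized energy. There the splitting into vortices of degree $\pm1$ is decided away from the cores, because a vortex of degree $d$ costs $2\pi d^2\log(1/\e)$. For $p>2$ the leading part of the energy, of order $\e^{2-p}$, lies inside the cores. The number of vortices then depends on the exact values of the infima of $E_p$. The strongest result we know for $p>2$ is due to Di Fratta, Slastikov and Zarnescu \cite{DSZ}. They proved that on the unit disc, with $g(x)=x$, minimizers converge to $x/|x|$, which answers the minimizer case of \cite[Open Problem 2.3]{Br}.

We treat both problems for all $p>2$ and all degrees. Put $M_p=E_p(u_p)$. Our first main result (Theorem~\ref{th:plane} below) is that the infimum of $E_p$ in degree $d$ equals $|d|M_p$ and is attained only when $|d|\leq1$. Moreover, two vortices at distance $R$ raise the energy by at least a constant times $R^{2-p}$. The case $d=1$ shows that $u_p$ is a global minimizer; we do not discuss uniqueness. The second main result (Theorem~\ref{th:domain}) extends the theorem of \cite{BBH} to $p>2$, including the expansion
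\[
\min E_{p,\e}=|d|M_p\,\e^{2-p}+\cW_g+o(1)\,,
\]
where $\cW_g$ is the minimum of a renormalized energy.

To obtain the lower bound we let fronts grow from the zeros of $u$, with a speed that depends on time and on $|u|$. The energy density is bounded below by an expression whose integral is controlled by the degree enclosed by the fronts and by their total curvature. By the Gauss-Bonnet theorem each component of the enclosed region contributes at most $2\pi$ to the curvature. This makes the bound linear in $d$, and yields a gain when two fronts merge.

The argument is related to the vortex ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}, and to the estimates for parallel curves of Fiala \cite{Fi} and Hartman \cite{Ha}. A calibration built from a radial profile, and verified through ODE estimates, was recently used for skyrmions of degree one in \cite{DMSS}. Zeros of opposite signs are paired, as in the minimal connections of \cite{BCL}, here by an auction of the type introduced in \cite{CK}. In Section~\ref{sec:eps} we adapt the concentration and exterior filling arguments of \cite{DSZ}.

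The paper is arranged as follows. Section~\ref{sec:rad} contains new estimates for $f_p$. They are used in Section~\ref{sec:point} to prove a pointwise inequality for the energy density. In Section~\ref{sec:deg} we integrate this inequality along the fronts. Finally, Section~\ref{sec:eps} deals with the limit $\e\to0$ for \eqref{eq:eps}.

\section{The radially symmetric solution}\label{sec:rad}

\subsection{Notation}
We write $f=f_p$ and
\[
a=f',\quad b=\frac fr,\quad h=\frac ab,\quad \hb=1-h,\quad \sigma=p(a^2+b^2)^{p/2-1}.
\]
We use the following facts from \cite[Section 2]{ABGS2}. The function $f$ is smooth on $(0,\infty)$ and solves
\begin{equation}\label{eq:ode}
(r\sigma a)'=\sigma b-2rf(1-f^2)\,.
\end{equation}
It increases from $0$ to $1$, with $0<f'(0)<\infty$ and $1-f=O(r^{-p})$. The functions $a$ and $b$, and hence $\sigma$, are decreasing. Finally, $0<h<1$, $h'\leq0$, and $h\to0$ as $r\to\infty$.

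Put
\begin{gather*}
S=\sigma b^2,\qquad P=W(f)+|\nabla u_p|^p-\sigma a^2,\qquad F=rP,\qquad L=1+(p-1)h,\\
n=\frac{W(f)}S,\qquad \omega=\frac{4f^2}{1-f^2},\qquad m=\omega n=\frac{2r^2(1-f^2)}\sigma\,.
\end{gather*}
A dot denotes $r\,d/dr$. Since $\dot b=-\hb b$ and $S=pb^p(1+h^2)^{p/2-1}$, equation \eqref{eq:ode} yields
\begin{gather}
(\sigma a)^{\textstyle\cdot}=\sigma b(\hb-m),\qquad -\dot h=\frac{(1+h^2)(m-\hb L)}{1+(p-1)h^2}\,,\label{eq:id1}\\
\dot P=-(1-h^2)S,\qquad \dot S=-\tau S,\quad\text{where }\ \tau=p\hb-\frac{(p-2)h\dot h}{1+h^2}\,.\label{eq:id2}
\end{gather}
As $P$ and $S$ vanish at infinity,
\begin{equation}\label{eq:PS}
P=\int_r^\infty(1-h^2)S\,\frac{ds}s>0,\qquad S=\int_r^\infty\tau S\,\frac{ds}s\,.
\end{equation}
In particular $F\sim r^{1-p}$ as $r\to\infty$. The energy density of $u_p$ equals $F'+S$, so an integration by parts gives
\begin{equation}\label{eq:Mp}
M_p=2\pi\int_0^\infty(rS-F)\,dr\,.
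\end{equation}
We set $k=S/P$ and $\gamma=kh$. The definition of $P$ then reads
\begin{equation}\label{eq:n}
n=\frac1k+h^2-\frac{1+h^2}p\,.
\end{equation}

\subsection{Estimates}
\begin{lemma}\label{le:est}
For every $p>2$ and $r>0$,
\begin{gather}
k\geq\frac p{1+h},\qquad n\leq\frac{hL}p\leq h,\qquad m\geq\hb L,\qquad \omega\geq\frac{p\hb}h\,,\label{eq:est1}\\
\gamma(1-h^2)\leq2m+2(2h-1)_+\,.\label{eq:est2}
\end{gather}
\end{lemma}
\begin{proof}
On $[r,\infty)$ we have $\tau\geq p\hb\geq p(1-h^2)/(1+h(r))$, so the bound on $k$ follows from \eqref{eq:PS}. By \eqref{eq:n} it implies the bound on $n$. The bound on $m$ expresses $\dot h\leq0$, and the last one follows from $\omega=m/n$.

To prove \eqref{eq:est2} we integrate $(\sigma^2a^2/s^2)'$ over $(r,\infty)$. By \eqref{eq:id1},
\[
\frac{\sigma^2a^2}{2r^2}=\int_r^\infty\Big[2(1-f^2)+(2h-1)\frac\sigma{s^2}\Big]\frac{\sigma ab}s\,ds
\leq\frac\sigma{r^2}\big(m+(2h-1)_+\big)\int_r^\infty\frac{\sigma ab}s\,ds\,,
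\]
since $1-f^2$, $h$ and $\sigma$ are non-increasing. By \eqref{eq:PS} the last integral is at most $hP/(1-h^2)$. As $\sigma a^2=h^2S$, the result follows.
\end{proof}

\begin{lemma}\label{le:small}
If $2<p\leq3$, then $m\leq6\hb$ and $k\leq2p-2$.
\end{lemma}
\begin{proof}
Put $y=m/\hb$. We have $\dot m/m=\tau+2h-h\omega/2$ and $h\omega\geq p\hb$. Hence, wherever $y\geq6$, \eqref{eq:id1} and \eqref{eq:id2} give
\[
\frac{\dot y}y\leq2h+\frac{p\hb}2-(y-L)\frac{1+h^2-(p-2)h\hb}{1+(p-1)h^2}
\leq\frac{3+h}2-(y-1-2h)\frac{1-h+2h^2}{1+2h^2}\,.
\]
The last fraction exceeds $\frac12$, and
\[
2(5-2h)(1-h+2h^2)-(3+h)(1+2h^2)=\hb(7-8h+10h^2)\geq0\,.
\]
Thus $\dot y\leq-y(y-6)/2$ wherever $y\geq6$. If $y>6$ at some point, then $y$ blows up at a smaller positive value of $r$, which is impossible.

It follows that $\tau/\hb\leq p+5(p-2)h\leq(2p-2)(1+h)$. The bound on $k$ is then a consequence of \eqref{eq:PS}.
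\end{proof}

\section{A pointwise inequality}\label{sec:point}

In the next proposition $r$ will be the time at which a front passes through a point, $\rho$ the value of $|u|$ there, and $1/\psi$ the speed of the front.

\begin{proposition}\label{pr:point}
There exist a locally Lipschitz function $\psi\geq0$ on $(0,\infty)\times[0,1]$ and functions $K,H\in C^1(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $\psi(r,1)>0$, and $\psi$ is bounded on $[1,\infty)\times[0,1]$.
\item[(ii)] $K\to0$ as $r\to\infty$, $-H'\geq F$, and $2\pi\int_0^\infty(-H'-F)\,dr=M_p$.
\item[(iii)] Let $G(r,\rho)=K(r)\rho^2-H(r)$. For a.e. $(r,\rho)$ and all $\alpha,\beta\in\R^2$,
\begin{equation}\label{eq:point}
(|\alpha|^2+|\beta|^2)^{p/2}+W(\rho)\geq F\psi_\rho\,\alpha_1+\psi\,(F\psi)_r+\frac{G_r\psi}\rho\,\beta_1+2K(\alpha_1\beta_1-\alpha_2\beta_2)\,.
\end{equation}
\end{itemize}
\end{proposition}

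In both cases below we take $H=Kf^2+\int_r^\infty sS\,ds$, with $K$ bounded and vanishing at infinity. The integral identity in (ii) then follows from \eqref{eq:Mp}.

\subsection{$2<p\leq3$}
We choose
\[
\psi=\frac\rho f,\qquad K=\frac{\sigma c}2,\qquad c=h-\frac1k\,.
\]
By Lemmas \ref{le:est} and \ref{le:small}, $-\hb/2\leq c\leq3/4$. Since $\sigma c=\sigma a/b-P/b^2$, we find from \eqref{eq:id1} and \eqref{eq:id2} that
\[
\eta:=2\dot K/\sigma=2\hb(1+c)-m\,.
\]
Consequently $-H'-F=rS(1-\frac\eta2-ch-\frac1k)=rSm/2>0$, and (i) and (ii) hold.

To prove (iii) we use the convexity inequality
\[
(|\alpha|^2+|\beta|^2)^{p/2}\geq\frac\sigma2(|\alpha|^2+|\beta|^2)-\Big(\frac p2-1\Big)|\nabla u_p|^p.
\]
As $|c|<1$, we may discard $\alpha_2$ and $\beta_2$. With $w=\rho^2-f^2$, the coefficients of $\alpha_1$ and $\beta_1$ in \eqref{eq:point} are $\sigma(a-cb)$ and $\sigma(b-ca)+K'w/f$. Minimizing over $\alpha_1$ and $\beta_1$, we see that the left side of \eqref{eq:point} exceeds the right side by at least
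\[
W(\rho)-\Big(\frac p2-1\Big)|\nabla u_p|^p-\frac{\rho^2}f\Big(\frac Ff\Big)'-\frac\sigma2(a^2+b^2-2cab)-\frac{K'w}r-\frac{(K'w)^2}{2\sigma f^2(1-c^2)}\,.
\]
This is a quadratic polynomial in $w$. Its constant and linear terms vanish, by \eqref{eq:id2} and the formula for $\eta$, and it equals
\[
\frac{w^2}2\Big(1-\frac{2n\eta^2}{(1-c^2)m^2}\Big)\,.
\]
It remains to show that $2n\eta^2\leq(1-c^2)m^2$.

Suppose first that $\eta\geq0$. By Lemma~\ref{le:small}, $2(1+c)\leq2+2h-\frac1{p-1}\leq\frac32L$, where the last inequality need only be checked at $h=0$ and $h=1$. Since $m\geq\hb L$, we get $\eta\leq m/2$, and it suffices to have $n\leq2(1-c^2)$. For $|c|\leq\frac12$ this follows from $n\leq1$. For $\frac12\leq c\leq\frac34$ it follows from \eqref{eq:n}, which gives $n\leq\frac43-c\leq\frac56$.

Suppose next that $\eta<0$. Since $m\leq6\hb$ we have $|\eta|\leq(2-c)m/3$, and it suffices to have $2n(2-c)^2\leq9(1-c^2)$. For $0\leq c\leq\frac34$ this follows from $n\leq1$ and $11c^2-8c-1<0$. For $c<0$ we use $n\leq h\leq1+2c$ and $(1+2c)(2-c)^2\leq4(1-c^2)$. \qed

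\subsection{$p>3$}
Here we choose $K=0$, so that $-H'=kF>F$ and (ii) holds. With $\xi=\rho/f$ and $X=\xi^2$ we set $\psi=\Psi(\xi,\gamma(r))$, where
\[
\Psi(\xi,\gamma)=\begin{cases}
\big(1+\frac\gamma4(X-1)\big)^2&\xi\geq1\,,\\
\xi^\gamma&\xi\leq1,\ \gamma\geq1\,,\\
\xi\big(1+(1-\gamma)(1-X)\big)^{1/2}&\xi\leq1,\ \gamma\leq1\,.
\end{cases}
\]
Since $p>3$, \eqref{eq:est1} gives
\begin{equation}\label{eq:big}
m\geq\hb(1+2h),\quad n\leq\frac{h(1+2h)}3,\quad m\omega\geq\frac{3\hb^2(1+2h)}h,\quad \gamma\geq\frac{3h}{1+h}\,.
\end{equation}
The condition $\rho\leq1$ means $X-1\leq4/\omega$, so $\psi\leq(1+\gamma/\omega)^2$. By \eqref{eq:est2} and \eqref{eq:big},
\begin{equation}\label{eq:tbound}
\frac\gamma\omega=\frac{\gamma n}m\leq\frac{2n}{1-h^2}\leq\frac89\quad\text{when }h\leq\frac12\,,
\end{equation}
and (i) follows.

Put $A=\gamma(1-h^2)$ and $p'=p/(p-1)$. From $\gamma=\sigma ab/P$ we obtain $\dot\gamma=k\mu$, where $\mu=A+\hb^2-m$. After optimizing in $\alpha,\beta$ and dividing by $S$, inequality \eqref{eq:point} becomes $Q\geq0$, where
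\begin{gather*}
Q=n\Big(1-\frac\omega4(X-1)\Big)^2+\Big(1-h^2-\frac1k\Big)\Psi^2+\frac hk\xi\Psi\Psi_\xi-\mu\Psi\Psi_\gamma-\frac{1+h^2}{p'}Y^{p'/2},\\
Y=\frac{\Psi_\xi^2/k^2+\Psi^2/X}{1+h^2}\,.
\end{gather*}
At $\xi=1$ we have $\Psi=1$, $\Psi_\xi=\gamma$, $\Psi_\gamma=0$ and $\Psi_{\xi\gamma}=1$. Using \eqref{eq:n} and the formula for $\mu$, we find that $Q=Q_\xi=0$ there, from either side. We prove that $Q\geq0$ in three steps.\\[2mm]
\underline{Step 1:} $\xi\geq1$.\\[2mm]
Put $t=\gamma(X-1)/4\in[0,\gamma/\omega]$, $v=1+t$, and $\Gamma=2m-A+2h^2+3h-2$. Then
\[
Q=n\Big(1-\frac{\omega t}\gamma\Big)^2+v^3\Big(1-\frac1k+\frac{\Gamma t}\gamma\Big)-\frac{1+h^2}{p'}Y^{p'/2},\qquad Y=v^2\,\frac{h^2X+v^2/X}{1+h^2}\,.
\]
As $p'\leq3/2$, concavity gives $Y^{p'/2}-1\leq\frac{2p'}3(Y^{3/4}-1)$. Young's inequality gives $Y^{3/4}\leq\frac34Y/v+\frac14v^3$. Both are equalities to first order at $t=0$, so the resulting lower bound for $Q$ has a double zero there. With $\ell=4/\gamma$, so that $X=1+\ell t$, it reads
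\[
\frac Q{t^2}\geq\frac{m\omega}{\gamma^2}+(3+t)\Big(\frac{5-h^2}6-\frac1k\Big)+\frac\Gamma\gamma(3+3t+t^2)-\frac{2h^2}\gamma-\frac{t+3-3\ell+\ell^2}{2X}\,.
\]
The last numerator is positive and $X\geq1$. Hence
\begin{multline}\label{eq:step1}
\frac{\gamma^2Q}{t^2}\geq m\omega-8+\gamma(6-3h-2h^2)+\gamma^2\Big(1-\frac{h^2}2\Big)\\
+\gamma t\Big(\gamma\,\frac{2-h^2}6-h\Big)+\gamma\Gamma(3+3t+t^2)\,.
\end{multline}
By \eqref{eq:big} and \eqref{eq:est2},
\begin{equation}\label{eq:Gamma}
\Gamma\geq5h-2h^2-A,\qquad \Gamma\geq(2h-1)(h+2)-2(2h-1)_+\,.
\end{equation}

Assume that $\Gamma\geq0$. The terms containing $t$ in \eqref{eq:step1} have a non-negative sum, because
\[
\gamma\,\frac{2-h^2}6-h+\frac\Gamma3\geq\frac{\gamma h^2}6+\frac{2h\hb}3\,.
\]
Furthermore $\Gamma\geq h(2h-1)$, whence $3\Gamma\geq3h+2h^2-A$. The right side of \eqref{eq:step1} is therefore at least $m\omega+6\gamma-8$. By \eqref{eq:big}, this is at least $9\hb^2-6\hb+1\geq0$ if $h\geq\frac12$, and at least $3/h+3h+6h^2-8\geq1$ if $h\leq\frac12$.

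Assume now that $\Gamma<0$. By \eqref{eq:Gamma} we have $h<\frac12$, $\gamma>4h$ and $-\Gamma\leq(1-2h)(2+h)$. In particular $\gamma(2-h^2)/6\geq h$. By \eqref{eq:tbound}, $3+3t+t^2\leq3+4\gamma/\omega$. As $\omega\geq3/(2h)$, we also have $-4\Gamma/\omega\leq\frac{20}3h(1-2h)\leq\frac56<1-\frac{h^2}2$. The right side of \eqref{eq:step1} is thus at least
\[
m\omega-8+6h\gamma\geq\frac3h-9h+30h^2-8\geq7-\frac{111}4h+30h^2>0\,,
\]
where we used $3/h\geq15-75h/4$.\\[2mm]
\underline{Step 2:} $\xi\leq1$ and $\gamma\geq1$.\\[2mm]
Put $y=\log(1/\xi)\geq0$ and $j=2\gamma-p'(\gamma-1)$, so that $0<j\leq\gamma+1\leq2\gamma$. Then
\[
\frac Q{\Psi^2}=n\Big(1+\frac\omega4(1-X)\Big)^2e^{2\gamma y}-\frac{1+h^2}{p'}e^{jy}+\mu y+1-\frac1k\,.
\]
We show that this function is convex in $y$. Its derivative vanishes at $y=0$, that is, $j(1+h^2)/p'=2\gamma n+A+\hb^2$. The second derivative of the first term is
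\[
ne^{2\gamma y}\Big\{4\gamma^2+2\omega\big[\gamma^2-(\gamma-1)^2X\big]+\frac{\omega^2}4\big[\gamma^2-2(\gamma-1)^2X+(\gamma-2)^2X^2\big]\Big\}.
\]
The first bracket is at least $2\gamma-1$. The second equals $(\gamma-1)^2(1-X)^2+2(\gamma-1)(1-X^2)+1+X^2\geq1$. It suffices, therefore, to prove that
\begin{equation}\label{eq:step2}
(\gamma+1)(A+\hb^2)\leq2\gamma(\gamma-1)n+(4\gamma-2)m+\frac{m\omega}4\,.
\end{equation}

If $h\leq\frac12$, then $m\omega/4\geq3\hb^2$, $\hb^2\leq m$, and $A\leq\min(\gamma,2)\,m$. For $\gamma\leq2$ we conclude from $\gamma(\gamma+1)\leq4\gamma-2$. For $\gamma\geq2$ the left side of \eqref{eq:step2} is at most $3\gamma m+3\hb^2$, and $3\gamma\leq4\gamma-2$.

If $h\geq\frac12$, we average \eqref{eq:est2} and the first inequality of \eqref{eq:big}, with weights $1-1/\gamma$ and $1/\gamma$, to obtain
\[
A-2m\leq4h-1-h^2-\frac{6h-4h^2}\gamma\leq\frac{2(\gamma-1)}\gamma-\hb(3-h)\,.
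\]
By \eqref{eq:n}, $2\gamma n\geq2h-A+\gamma(1+h^2)/3$. Hence \eqref{eq:step2} follows from
\[
(2\gamma-1)(A-2m)+\gamma(1-h^2)+(\gamma+1)\hb^2\leq(\gamma-1)\Big(2h+\gamma\,\frac{1+h^2}3\Big).
\]
When the bound for $A-2m$ is inserted, the left side becomes $(\gamma-1)\big(4-2/\gamma-\hb(4-2h)\big)$. We are left with $4h-2h^2\leq2/\gamma+\gamma(1+h^2)/3$. This holds because the right side is at least $2(1+h)/\sqrt3\geq\frac87(1+h)\geq4h-2h^2$.\\[2mm]
\underline{Step 3:} $\xi\leq1$ and $\gamma\leq1$.\\[2mm]
Put $s=1-\gamma$ and $y=1-X$. By \eqref{eq:big} we have $h\leq\frac12$ and $s\leq(1-2h)/(1+h)$, and by \eqref{eq:est1}, $k\geq2$. Using $Y^{p'/2}-1\leq\frac{p'}2(Y-1)$ we again obtain a lower bound with a double zero:
\[
\frac{2Q}{y^2}\geq\frac{m\omega}8+m-(1-h^2)(1+s)-\hb^2+\frac{2s(1-2h)}k-\frac{s^2(1+s)^2}{k^2(1+sy)}\,.
\]
The last two terms have a non-negative sum, since $s\leq1-2h$ and $(1+s)^2\leq2k$. By \eqref{eq:big} the remaining terms are at least
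\[
\hb\Big[\frac{3\hb(1+2h)}{8h}-2(1-2h)\Big]=\frac\hb{8h}(26h^2-13h+3)>0\,.
\]
The proof of Proposition~\ref{pr:point} is complete. \qed

\section{Arbitrary degree}\label{sec:deg}

This section is devoted to the following result.

\begin{theorem}\label{th:plane}
Let $p>2$, and let $u$ be a map of finite energy and degree $d$. Then
\begin{equation}\label{eq:main}
E_p(u)\geq|d|M_p\,.
\end{equation}
If $|d|\geq2$ and the zero set of $u$ is covered by $|d|-1$ discs of radius $R\geq1$, then
\begin{equation}\label{eq:repel}
E_p(u)\geq|d|M_p+c_0R^{2-p},
\end{equation}
where $c_0>0$ depends only on $p$. The infimum of $E_p$ in degree $d$ equals $|d|M_p$, and it is attained if and only if $|d|\leq1$.
\end{theorem}

We call $u$ \emph{regular} if it is smooth, $|u|\leq1$, $|u|=1$ outside a compact set, and its zeros are nondegenerate. Until the proof of the theorem, $u$ is a regular map of degree $d\geq1$. We denote by $Z_\pm$ the sets of its zeros of index $\pm1$, so that $\#Z_+-\#Z_-=d$. The degree of an open set is the sum of the indices of the zeros that it contains.

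\subsection{Fronts}
Let $r_0>0$, and let $\lambda(r,x)$ be smooth on $[r_0,\infty)\times\R^2$ and bounded with all its derivatives, with $\inf\lambda>0$. Along a unit speed curve $x(\cdot)$ starting at $y$ we solve $r'=\lambda(r,x(\cdot))$, $r(0)=s$. Let $T_{y,s}(x)$ be the least final value of $r$ among curves ending at $x$. It is continuous and non-decreasing in $s$, and $T_{y,s}\geq s$. Given starting times $s_y\geq r_0$ for $y\in Z_+$, put
\[
T=\min_{y\in Z_+}T_{y,s_y}\,.
\]
We use the standard properties of arrival times (see \cite{CS}). The function $T$ is Lipschitz and tends to infinity at infinity. If $T(x)=T_{y,s_y}(x)$, then $x$ is joined to $y$ by an optimal curve, on which $T\leq T(x)$. Furthermore,
\begin{equation}\label{eq:semi}
|\nabla T|=\lambda(T,x)\ \text{ a.e.},\qquad D^2T\leq C\big(1+\operatorname{dist}(x,Z_+)^{-1}\big)\,\mathrm{Id}\,,
\end{equation}
the latter in the sense of distributions. Indeed, an upper barrier at $x$ is obtained by deforming linearly the last piece of an optimal curve, of length $\min(1,|x-y|)$.

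We denote by $N(r)$ the number of components of $\{T<r\}$, and by $D(r)$ the degree of this set. Every component meets $Z_+$, so both are step functions with finitely many jumps.

\begin{lemma}\label{le:start}
One can choose the starting times, and $d$ points of $Z_+$ called free, with the following properties. The free points start at time $r_0$. For every $r>r_0$, the degree of each component of $\{T<r\}$ is at least one, and at least the number of free points in that component.
\end{lemma}
\begin{proof}
Fix $s^*>r_0$ larger than $T_{y,r_0}(z)$ for all $y\in Z_+$ and $z\in Z_-$. Let $\delta=(s^*-r_0)/i$ with $i\in\mathbb N$. Initially $s_y=s^*$ for all $y$, and each $z\in Z_-$ has no partner and has label $t_z=\infty$. As long as possible, we apply the following rule to a point $y\in Z_+$ that has no partner.
\begin{itemize}
\item If $T_{y,s_y}(z)<t_z$ for some $z$, then $y$ becomes the partner of one such $z$, displacing the previous partner, and $t_z$ is reset to $T_{y,s_y}(z)$.
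\item Otherwise, if $s_y>r_0$, we lower $s_y$ by $\delta$.
\end{itemize}
The numbers $s_y$ and $t_z$ only decrease and take finitely many values, so the process stops. At the end some $y$ has no partner, and every such $y$ has $s_y=r_0$. It follows that $t_z<s^*$ for all $z$. Thus each $z$ has a partner $y_1(z)$, and exactly $d$ points of $Z_+$ have none. We call them free. By the second part of the rule (trivially, if $s_y=s^*$),
\[
t_z\leq T_{y,s_y+\delta}(z)\quad\text{for all }y\text{ and }z\,.
\]

Let $y=y_1(z)$. Since $s_y\leq t_z<s^*$, the number $s_y$ has been lowered. At its last lowering, the label of $z$ was already at most $T_{y,s_y+\delta}(z)$. Hence, when $y$ finally became the partner of $z$, it displaced some point $y'=y_2(z)$, and $T_{y',s_{y'}}(z)\leq T_{y,s_y+\delta}(z)$. Either $y'$ is free, or $y'=y_1(z')$ for a point $z'$ that obtained its final partner later than $z$ did. The chain $z,z',\dots$ therefore ends at a free point.

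We now let $\delta\to0$ along a sequence for which the maps $y_1,y_2$ are fixed and the $s_y$ converge. In the limit, the minimum defining $T(z)$ is attained both at $y_1(z)$ and at $y_2(z)$. So a component $U$ of $\{T<r\}$ that contains $z$ contains these two points as well. The degree of $U$ is then the number of points of $Z_+\cap U$ that are free or have their partner outside $U$. Starting from any point of $Z_+\cap U$ and following the chain, we reach such a point.
\end{proof}

\subsection{Total curvature}
\begin{lemma}\label{le:GB}
Let $\nu=\nabla T/|\nabla T|$ and $r_1>r_0$. For every $\zeta\in C^1[r_0,r_1]$ with $\zeta\geq0$,
\[
\int_{\{T<r_1\}}\zeta'(T)|\nabla T|^2+\zeta(T)\,\nu\cdot\nabla\big[\lambda(T,x)\big]\,dx\geq-2\pi\int_{r_0}^{r_1}\zeta N\,dr\,.
\]
\end{lemma}
\begin{proof}
We may assume that $\zeta$ vanishes near $r_1$, since a non-increasing cut-off adds a non-positive term to the left side. We extend $\zeta$ by zero beyond $r_1$. Let $T_\delta$ be a standard mollification of $T$. Denote by $\partial_{\nu\nu}T_\delta$ and $\partial_{\tau\tau}T_\delta$ the values of its Hessian in the directions normal and tangent to its level lines; the Hessian vanishes a.e. on the critical set. By the divergence theorem,
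\begin{equation}\label{eq:div}
0=\int\zeta'(T_\delta)|\nabla T_\delta|^2+\zeta(T_\delta)\,\partial_{\nu\nu}T_\delta+\zeta(T_\delta)\,\partial_{\tau\tau}T_\delta\,.
\end{equation}
By \eqref{eq:semi}, $D^2T_\delta$ is bounded above by a fixed locally integrable function. Moreover $\nabla T$ is locally of bounded variation, and $D^2T_\delta$ converges a.e. to its approximate differential. Differentiating $|\nabla T|=\lambda(T,x)$ we get $\partial_{\nu\nu}T_\delta\to\nu\cdot\nabla[\lambda(T,x)]$ a.e. In view of Fatou's lemma, it remains to show that the upper limit of the last term in \eqref{eq:div} is at most $2\pi\int\zeta N$.

By the coarea formula, that term equals $\int\zeta(r)\int_{\{T_\delta=r\}}\kappa\,ds\,dr$, where $\kappa$ is the curvature. For a regular value $r$, the Gauss-Bonnet theorem shows that each component of $\{T_\delta<r\}$ contributes at most $2\pi$ to the inner integral. Call a component deep if it contains a point where $T_\delta<r-\sqrt\delta$. Since $|T_\delta-T|\leq C\delta$, a deep component contains a component of $\{T<r-\sqrt\delta/2\}$ when $\delta$ is small. The deep components thus contribute at most $2\pi\int\zeta N+o(1)$.

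Let $\Sigma_\delta$ be the union, over $r<r_1$, of the boundaries of the other components. These contribute $\int_{\Sigma_\delta}\zeta(T_\delta)\partial_{\tau\tau}T_\delta$. Let $x\notin Z_+$ be a point where $T$ is differentiable. By semiconcavity, $\nabla T_\delta$ is close to $\nabla T(x)\neq0$ on a fixed neighborhood of $x$, for all small $\delta$. So $T_\delta$ drops by a fixed amount along a segment issuing from $x$, and $x\notin\Sigma_\delta$ for small $\delta$. By the integrable upper bound on $D^2T_\delta$, this contribution has a non-positive upper limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
By conjugation we may assume that $d\geq1$.\\[2mm]
\underline{Step 1:} Reduction to regular maps.\\[2mm]
Projecting onto the unit disc, we may assume that $|u|\leq1$. Mollify $u$ to obtain $u_1$. Put $u_2=u_1(1-\chi+\chi/|u_1|)$, where $\chi$ is a cut-off function equal to $0$ on $B_\ell$ and to $1$ outside $B_{\ell+1}$, with $\ell$ large. Finally put $u_3=(u_2-w)/(1-\bar wu_2)$, where $w$ is a small regular value of $u_2$. The map $u_3$ is regular. As $w\to0$, then the mollification parameter tends to $0$, and then $\ell\to\infty$, it converges to $u$ uniformly and in energy. Its zeros eventually lie within distance one of those of $u$. It is therefore enough to prove \eqref{eq:main} and \eqref{eq:repel} for regular maps.\\[2mm]
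\underline{Step 2:} Integration of \eqref{eq:point}.\\[2mm]
Write $u=\rho e^{i\varphi}$ locally, away from the zeros, and fix $0<r_0<1<r_1$. Let $\psi^\delta$ be a mollification of $\psi$, with the kernel shifted inwards near $\rho=0$ and $\rho=1$. For $r_0\leq r\leq r_1$ put
\[
\lambda(r,x)=\delta+\psi^\delta\Big(r,\sqrt{(\rho^2+\delta^2)/(1+\delta^2)}\Big),
\]
and extend $\lambda$ smoothly to $r>r_1$. Let $T$ be given by Lemma~\ref{le:start}. Since $\psi(r,1)>0$, the set $\{T<r_1\}$ is bounded uniformly in $\delta$.

We apply \eqref{eq:point} with $r=T(x)$, taking for $\alpha$ and $\beta$ the components of $\nabla\rho$ and $\rho\nabla\varphi$ in the frame $(\nu,\nu^\perp)$. The inequality is affine in the derivatives of $\psi$, with continuous coefficients. It therefore survives the replacement of $\psi$ by $\lambda$, up to an error that tends to zero with $\delta$, locally uniformly in $\{u\neq0\}$. The error is bounded by $C/\rho$, which is locally integrable. Using $|\nabla T|=\lambda(T,x)$ we obtain, as $\delta\to0$,
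\begin{multline}\label{eq:int}
E_p(u)\geq\int_{\{T<r_1\}}F'(T)|\nabla T|^2+F(T)\,\nu\cdot\nabla\big[\lambda(T,x)\big]\\
+\int_{\{T<r_1\}}\nabla\big[G(T,\rho)\big]\wedge\nabla\varphi-o(1)\,.
\end{multline}
By Lemma~\ref{le:GB}, the first integral is at least $-2\pi\int_{r_0}^{r_1}FN$.

For the second, put $\tilde T=\min(T,r_1)$. The Lipschitz function $G(\tilde T,\rho)$ equals $K(r_1)-H(r_1)$ near infinity, and $-H(\tilde T)$ at the zeros of $u$. By Stokes' theorem,
\[
\int_{\R^2}\nabla\big[G(\tilde T,\rho)\big]\wedge\nabla\varphi=2\pi dK(r_1)-2\pi\int_{r_0}^{r_1}H'D\,dr\,.
\]
On $\{T\geq r_1\}$ the integrand is $2K(r_1)\det\nabla u$, and $\det\nabla u$ has compact support. Consequently,
\begin{equation}\label{eq:final}
E_p(u)\geq2\pi\int_{r_0}^{r_1}\big[(-H'-F)D+F(D-N)\big]\,dr-C(u)|K(r_1)|-o(1)\,.
\end{equation}
\underline{Step 3:} Conclusion.\\[2mm]
By Lemma~\ref{le:start}, $D\geq d$ and $D\geq N$. Letting $\delta\to0$, and then $r_0\to0$ and $r_1\to\infty$, we obtain \eqref{eq:main} from Proposition~\ref{pr:point}(ii).

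If the zeros are covered by $d-1$ discs of radius $R\geq1$, then one of these discs contains two free points. By Proposition~\ref{pr:point}(i), $\lambda$ is bounded for $1\leq r\leq r_1$ by a constant depending only on $p$. The two fronts therefore reach the center of the disc before the time $C_1R$, with $C_1=C_1(p)$. From then on $D\geq N+1$. The right side of \eqref{eq:final} gains, in the limit, $2\pi\int_{C_1R}^\infty F\geq c_0R^{2-p}$. This proves \eqref{eq:repel}.

Finally, let $u=\prod_{j=1}^du_p(\cdot-x_j)$. Then
\[
|\nabla u|\leq\sum_j|\nabla u_p|(\cdot-x_j),\qquad 1-|u|^2\leq\sum_j(1-|u_p|^2)(\cdot-x_j)\,.
\]
Hence $\limsup E_p(u)\leq dM_p$ as the distances between the $x_j$ tend to infinity. Every map of finite energy has a bounded zero set, so by \eqref{eq:repel} the infimum is not attained when $d\geq2$.
\end{proof}

\section{Small $\e$}\label{sec:eps}

Let $\Omega\subset\R^2$ be smooth, bounded and simply connected, and let $g:\partial\Omega\to S^1$ be smooth, of degree $d\geq1$. Negative degrees reduce to this case by conjugation. We consider \eqref{eq:eps} on $\{u\in W^{1,p}(\Omega,\C):u=g\text{ on }\partial\Omega\}$.

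Let $\mathcal V$ be the class of maps $v\in W^{1,p}_{loc}(\bar\Omega\setminus\{x_1,\dots,x_d\},S^1)$ that equal $g$ on $\partial\Omega$ and have degree one around each $x_j$. Here $x_1,\dots,x_d$ are arbitrary distinct points of $\Omega$. With $\kappa_p=2\pi/(p-2)$, the renormalized energy of $v$ is
\begin{equation}\label{eq:ren}
\cW(v)=\lim_{\delta\to0}\Big(\int_{\Omega\setminus\bigcup_jB_\delta(x_j)}|\nabla v|^p-d\kappa_p\delta^{2-p}\Big)\in(-\infty,\infty]\,.
\end{equation}
The limit is monotone, because by H\"older's inequality a circle of radius $r$ on which $v$ has degree one carries energy at least $2\pi r^{1-p}$. Put $\cW_g=\inf_{\mathcal V}\cW$.

\begin{theorem}\label{th:domain}
For every $p>2$ the infimum $\cW_g$ is attained, and
\[
\min E_{p,\e}=dM_p\,\e^{2-p}+\cW_g+o(1)\quad\text{as }\e\to0\,.
\]
Let $u_\e$ be minimizers of $E_{p,\e}$ for a sequence $\e\to0$. Along a subsequence there exist $R>0$, points $x_j^\e$, and a minimizer $v\in\mathcal V$ of $\cW$, with distinct singular points $x_1,\dots,x_d\in\Omega$, such that the following hold.
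\begin{itemize}
\item[(i)] $x_j^\e\to x_j$, $|u_\e|>\frac12$ outside the discs $B_{R\e}(x_j^\e)$, and $u_\e$ has degree one on the boundary of each disc.
\item[(ii)] $u_\e\to v$ strongly in $W^{1,p}_{loc}(\bar\Omega\setminus\{x_1,\dots,x_d\})$.
\end{itemize}
\end{theorem}

Being a minimizer, $v$ is a $p$-harmonic map into $S^1$ away from the points $x_j$. The proof of the theorem requires three lemmas. The first and the third follow the exterior filling argument of \cite{DSZ}.

For $\chi\in W^{1,p}(S^1,\R)$ of mean zero, put $\Theta(\chi)=\int_0^{2\pi}(|1+\chi'|^p-1)\,d\theta$.

\begin{lemma}\label{le:fill}
For $0\leq s\leq1$ and $|t|\leq2$,
\begin{equation}\label{eq:fill}
\int_0^{2\pi}\Big[\big((1+s\chi')^2+t^2\chi^2\big)^{p/2}-1\Big]d\theta\leq(s+Ct^2)\,\Theta(\chi)\,.
\end{equation}
Furthermore, there exist $\beta\in(0,1)$ and $\vartheta<1/(p-2)$, depending only on $p$, such that the phase $\varphi=\theta+(r/|x|)^\beta\chi(\theta)$ satisfies
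\begin{equation}\label{eq:ext}
\int_{|x|>r}|\nabla\varphi|^p\leq r^{2-p}\big(\kappa_p+\vartheta\,\Theta(\chi)\big)\,.
\end{equation}
\end{lemma}
\begin{proof}
Since $\int\chi'=0$ and $p>2$, we have $\int(\chi'^2+|\chi'|^p)\leq C\Theta(\chi)$. By Poincar\'e's inequality the same bound holds for $\int(\chi^2+|\chi|^p)$. By convexity, $\Theta(s\chi)\leq s\Theta(\chi)$. Now \eqref{eq:fill} follows from $(y^2+z^2)^{p/2}\leq|y|^p+C(|y|^{p-2}z^2+|z|^p)$. Integrating \eqref{eq:fill} in the radial variable gives \eqref{eq:ext} with $\vartheta=(p-2+\beta)^{-1}+C\beta^2$. This is less than $1/(p-2)$ for small $\beta$.
\end{proof}

\begin{lemma}\label{le:up}
We have $\limsup_{\e\to0}\big(\min E_{p,\e}-dM_p\e^{2-p}\big)\leq\cW_g$.
\end{lemma}
\begin{proof}
Let $v\in\mathcal V$ with $\cW(v)<\infty$. On $\partial B_r(x_j)$ write $v=e^{i(\theta+\theta_r+\chi_r)}$, with $\theta_r$ constant and $\chi_r$ of mean zero. Then $\int_0r^{1-p}\Theta(\chi_r)\,dr<\infty$, so $r^{2-p}\Theta(\chi_r)\to0$ along a sequence $r\to0$. For such an $r$ we replace $v$ in $B_r(x_j)$ by the map with phase $\theta+\theta_r+(2|x-x_j|/r-1)_+\chi_r$. By \eqref{eq:fill}, this increases $\cW$ by at most $Cr^{2-p}\Theta(\chi_r)$. We may thus assume that $v$ is a constant multiple of $e^{i\theta}$ in each $B_\delta(x_j)$, for some $\delta>0$.

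Put $\ell=\delta/\e$ and multiply $v$ in $B_\delta(x_j)$ by $f(|x-x_j|/\e)/f(\ell)$. Since $f(\ell)=1-O(\ell^{-p})$, the energy of the new map in this disc is at most
\[
\e^{2-p}f(\ell)^{-p}E_p(u_p;B_\ell)\leq\e^{2-p}\big(f(\ell)^{-p}M_p-\kappa_p\ell^{2-p}\big)=M_p\e^{2-p}-\kappa_p\delta^{2-p}+o(1)\,.
\]
Here $E_p(\cdot\,;B)$ denotes the energy in $B$. The lemma follows.
\end{proof}

\begin{lemma}\label{le:low}
Let $u\in W^{1,p}(B_\ell,\C)$ with $|u|\leq1$. Suppose that $|u|\geq\frac12$ for $R\leq|x|\leq\ell$, and that $u$ has degree one on $\partial B_R$. Then
\[
E_p(u;B_\ell)\geq M_p-\kappa_p\ell^{2-p}-C\ell^{2-p-\alpha},
\]
where $\alpha=\alpha(p)>0$ and $C=C(p,R)$.
\end{lemma}
\begin{proof}
Put $Y(r)=M_p-\kappa_pr^{2-p}-E_p(u;B_r)$, and let $e(r)$ be the energy on $\partial B_r$. Then $Y\leq M_p$ and $Y'=2\pi r^{1-p}-e(r)$. Fix $\alpha\in(0,1/p]$ so small that $q=p-2+\alpha$ satisfies $\vartheta q<1$. Consider a large $r\geq R$ at which $Y>0$ and $(r^qY)'>0$, that is,
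\begin{equation}\label{eq:er}
e(r)<2\pi r^{1-p}+qY/r\,.
\end{equation}
Then $e(r)\leq C/r$, and the Sobolev inequality on arcs of unit length gives $1-|u|\leq Cr^{-1/p}$ on $\partial B_r$. Up to a constant, the phase of $u$ on $\partial B_r$ is $\theta+\chi$ with $\chi$ of mean zero, and
\[
r^{1-p}\big(2\pi+\Theta(\chi)\big)\leq(1+Cr^{-1/p})\,e(r)\,.
\]
We extend $u|_{B_r}$ to $\R^2$, using the phase of Lemma~\ref{le:fill} and interpolating the modulus linearly to $1$ in $r<|x|<r+1$. The energy in this annulus is at most $Ce(r)$. Applying \eqref{eq:main} to the extension, and then \eqref{eq:er}, we get
\[
Y\leq Ce(r)+\vartheta r^{2-p}\Theta(\chi)\leq\vartheta q(1+Cr^{-1/p})Y+Cr^{2-p-1/p}.
\]
Hence $r^qY\leq C$, provided $r\geq R_1(p,R)$. In other words, for $r\geq R_1$ the function $r^qY$ is non-increasing wherever it exceeds $C$. Since $Y\leq M_p$, it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:domain}]
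By truncation, $|u_\e|\leq1$. Fix a smooth extension $\tilde g:\R^2\setminus\Omega\to S^1$ of $g$, equal to $e^{id\theta}$ near infinity, and put $J=\int_{\R^2\setminus\Omega}|\nabla\tilde g|^p$. Extend $u_\e$ by $\tilde g$, and set
\[
U_\e(y)=u_\e(\e y),\qquad \Delta_\e=E_{p,\e}(u_\e)-dM_p\e^{2-p}.
\]
By Lemma~\ref{le:up},
\begin{equation}\label{eq:U}
E_p(U_\e)=dM_p+\e^{p-2}(\Delta_\e+J)\leq dM_p+C\e^{p-2}.
\end{equation}
We pass to subsequences without further mention.\\[2mm]
\underline{Step 1:} There are $d$ vortices, each of degree one.\\[2mm]
By Morrey's inequality the maps $U_\e$ are equicontinuous. So each point of $\{|U_\e|\leq\frac12\}$ is the center of a disc of fixed radius that carries a fixed amount of potential energy. Hence this set is contained in discs $B_R(y_j^\e)$, $j=1,\dots,i$, centered at points of the set, where $i$ and $R$ are fixed and the mutual distances of the centers tend to infinity.

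The maps $U_\e(y_j^\e+\cdot)$ converge, weakly in $W^{1,p}_{loc}$ and locally uniformly, to maps $U^j$ of positive energy. Their degrees $d_j$ add up to $d$, and $\sum_jE_p(U^j)\leq dM_p$ by \eqref{eq:U}. By \eqref{eq:main}, we must have $d_j\geq0$ and $E_p(U^j)=d_jM_p$ for each $j$. This excludes $d_j=0$ and, by \eqref{eq:repel}, also $d_j\geq2$. Thus every $d_j$ equals one, and $i=d$.\\[2mm]
\underline{Step 2:} The vortices stay apart.\\[2mm]
For $j\neq j'$, the zeros of $U_\e$ are covered by $d-1$ discs of radius $R+|y_j^\e-y_{j'}^\e|$. Comparing \eqref{eq:repel} with \eqref{eq:U}, we see that $\e|y_j^\e-y_{j'}^\e|$ is bounded away from zero. The points $x_j^\e=\e y_j^\e$ therefore converge to distinct points $x_j\in\bar\Omega$.\\[2mm]
\underline{Step 3:} Compactness.\\[2mm]
For small fixed $\delta>0$ we apply Lemma~\ref{le:low} to $U_\e$ in each $B_{\delta/\e}(y_j^\e)$. After rescaling we obtain
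\begin{equation}\label{eq:out}
\int_{\R^2\setminus\bigcup_jB_\delta(x_j^\e)}|\nabla u_\e|^p+\e^{-p}W(|u_\e|)\leq\Delta_\e+J+d\kappa_p\delta^{2-p}+o(1)\,.
\end{equation}
Thus $u_\e$ converges, weakly in $W^{1,p}_{loc}(\R^2\setminus\{x_1,\dots,x_d\})$ and locally uniformly, to an $S^1$-valued map $v$. This map equals $\tilde g$ outside $\Omega$, has degree one around each $x_j$, and satisfies
\begin{equation}\label{eq:lim}
\int_{\R^2\setminus\bigcup_jB_\delta(x_j)}|\nabla v|^p-d\kappa_p\delta^{2-p}\leq J+\liminf\Delta_\e\,.
\end{equation}
\underline{Step 4:} The points $x_j$ lie in $\Omega$.\\[2mm]
Suppose that $x_j\in\partial\Omega$. As $\tilde g$ is smooth, the phase of $v$ increases by $2\pi+o(1)$ along $\Omega\cap\partial B_r(x_j)$, an arc of length $(\pi+o(1))r$, as $r\to0$. By H\"older's inequality this circle carries energy at least $(2^{p-1}-o(1))\,2\pi r^{1-p}$. The left side of \eqref{eq:lim} then tends to infinity as $\delta\to0$, a contradiction. This proves (i).\\[2mm]
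\underline{Step 5:} Conclusion.\\[2mm]
We now know that $v\in\mathcal V$. Letting $\delta\to0$ in \eqref{eq:lim}, and using Lemma~\ref{le:up}, we get
\[
\cW_g\leq\cW(v)\leq\liminf\Delta_\e\leq\limsup\Delta_\e\leq\cW_g\,.
\]
So $v$ is a minimizer and $\Delta_\e\to\cW_g$. As the original sequence was arbitrary, the energy expansion follows.

Finally, by \eqref{eq:out} and \eqref{eq:ren}, the upper limit of $\int|\nabla u_\e|^p$ outside the discs of radius $\delta$ exceeds the corresponding integral for $v$ by an amount that tends to zero with $\delta$. By weak lower semicontinuity on the intermediate annuli, the $L^p$ norms of the gradients converge outside discs of any fixed small radius. Uniform convexity of $L^p$ then yields (ii).
\end{proof}

\begin{remark}
The maps constructed in Lemma~\ref{le:up}, once extended and rescaled, have their zeros in a disc of radius $C/\e$ and energy at most $dM_p+C\e^{p-2}$. The power of $R$ in \eqref{eq:repel} is therefore optimal.
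\end{remark}

\begin{remark}
Let $\Omega=B_1$ and $g(x)=x$, and extend $v\in\mathcal V$ by $x/|x|$. Every circle of radius $r$ about $x_1$ carries energy at least $2\pi r^{1-p}$, and equality for almost all $r$ forces $v=x/|x|$. Hence $x/|x|$ is the only minimizer of $\cW$, and Theorem~\ref{th:domain} recovers the convergence proved in \cite{DSZ}.
\end{remark}

\end{document}
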